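\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\K{\mathcal{K}}
\newcommand\X{\mathcal{X}}
\newcommand\NN{\mathcal{N}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill$\square$\medskip}
\newcommand\proof{\noindent{\sc Proof.} }
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcounter{remar}[section]
\newenvironment{remark}{\stepcounter{remar}\medskip\noindent
{\it Remark \thesection.\arabic{remar}}\hspace{1.5mm}}{\par}

\title{\Large\bf A fractional ground state criterion for the large time\\
behavior of viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equation $u_t-\Delta u+|\nabla u|^q=0$ in $\RR^N$, $1<q<2$, is studied without any sign condition on the initial datum $u_0$. The solution is bounded from above and from below by formulas of Hopf-Lax type, in which the minimum over points is replaced by the ground state energy of a fractional $p$-Laplacian, $p=q/(q-1)$. In particular, $\lim_{t\to\infty}\inf u(t)$ lies between two ground state energies with potential $u_0$, whose coupling constants depend only on $N$ and $q$. A single Rayleigh quotient of $u_0$ thus gives both a necessary and a sufficient condition for convergence to a non-zero profile of the non-viscous equation.

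Under an optimal decay condition, each ray $\lambda u_0$, $\lambda>0$, has at most one critical amplitude. Above it the behavior is non-viscous. Below it the profile is a multiple of the heat kernel if $q>q_c:=(N+2)/(N+1)$, a logarithmically corrected heat kernel if $q=q_c$, and the very singular solution if $q<q_c$.
\end{abstract}

\centerline{R\'esum\'e}

{\small Pour $1<q<2$ et des donn\'ees de signe quelconque, nous encadrons les solutions de $u_t-\Delta u+|\nabla u|^q=0$ par des \'energies fondamentales d'un $p$-laplacien fractionnaire. On en d\'eduit, \`a des constantes pr\`es, l'amplitude critique au-del\`a de laquelle le comportement est non visqueux. Le profil asymptotique est identifi\'e de part et d'autre de ce seuil.\par}

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{eqnarray}
&&u_t-\Delta u+|\nabla u|^q=0,\quad x\in\RR^N,\quad t>0,\label{eq}\\
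&&u(x,0)=u_0(x),\quad x\in\RR^N,\label{ini}
\end{eqnarray}
with $1<q<2$. The question is how to tell from $u_0$ whether the diffusion or the nonlinearity prevails as $t\to\infty$.

Asymptotic profiles for integrable data of one sign were found by Benachour, Karch and Lauren\c cot \cite{BKL}. Non-negative solutions behave like a multiple of the heat kernel if $q>q_c:=(N+2)/(N+1)$. They behave like the very singular solution if $q<q_c$ and $u_0(x)=o(|x|^{-(2-q)/(q-1)})$. The case $q=q_c$ is due to Gallay and Lauren\c cot \cite{GL}.

For non-positive solutions, the main result of \cite{BKL} is that $u$ approaches a self-similar solution of $z_t+|\nabla z|^q=0$ whenever $M_\infty:=\lim_{t\to\infty}\|u(t)\|_\infty$ is positive. Gilding \cite{Gi} proved that this is the case for all non-zero data if $q\le q_c$. If $q>q_c$, the behavior is diffusive when the first of the quantities
\begin{equation}\label{two}
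\|u_0\|_1\|\nabla u_0\|_\infty^{(N+1)q-(N+2)},\qquad
\|u_0\|_\infty\|(\Delta u_0)^+\|_\infty^{1-2/q}
\end{equation}
is small \cite{LS,BKL}, and $M_\infty>0$ when the second is large \cite{BKL}. As is pointed out in \cite{BKL}, these conditions do not match. Nor do they take into account cancellations in data which change sign.

We replace (\ref{two}) by one quantity, which works in both directions, for all $q\in(1,2)$, in all dimensions and for data of any sign. It comes from a two-sided variational estimate of $u(x,t)$ and of $M_\infty$. We then use this estimate to remove the sign and smallness assumptions from the convergence theorems above.

For $u_0\in W^{1,\infty}(\RR^N)$, problem (\ref{eq})-(\ref{ini}) has a unique bounded solution $u(t)=S(t)u_0$. It is classical for $t>0$, and $\|\nabla u(t)\|_\infty\le\|\nabla u_0\|_\infty$ \cite{GGK}. By the comparison principle, $S(t)$ preserves order and is a contraction for $\|\cdot\|_\infty$, and $u$ lies below the solution of the heat equation with the same datum. Convex combinations of subsolutions are subsolutions, so that
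\begin{equation}\label{conc}
S(t)(\theta\phi+(1-\theta)\psi)\ge\theta S(t)\phi+(1-\theta)S(t)\psi,\qquad 0\le\theta\le1.
\end{equation}

\medskip
{\bf Notations.} We put
$$
p:=\frac q{q-1}>2,\qquad a:=p-2=\frac{2-q}{q-1}.
$$
Thus $a-N$ has the sign of $q_c-q$. The heat kernel is $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and $g^\pm=\max\{\pm g,0\}$. Integrals and function spaces are over $\RR^N$ unless otherwise stated. We denote by $\X$ the space of functions in $W^{1,\infty}$ which tend to $0$ at infinity; it contains $L^1\cap W^{1,\infty}$. The norm
$$
\NN_t(g):=\|g\|_1+t^{1/2}\|\nabla g\|_1+t^{N/2}\|g\|_\infty+t^{(N+1)/2}\|\nabla g\|_\infty
$$
controls $t^{(N/2)(1-1/r)}(\|g\|_r+t^{1/2}\|\nabla g\|_r)$ for all $r\in[1,\infty]$. We fix $\chi\in\mathcal C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the cube $B:=(-1,1)^N$. The letters $c,C$ stand for positive constants independent of $x$ and $t$.

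\section{Results and comments}

\subsection{Bounded initial conditions}

Let
$$
\E(f):=\iint\frac{|f(x)-f(y)|^p}{|x-y|^{N+a}}\,dx\,dy
$$
be the Gagliardo energy of $W^{s,p}$, where $s=a/p=(2-q)/q$. Let $\mathcal F$ be the set of all $f\in W^{s,p}$ with $\|f\|_p=1$. For $\kappa>0$ we define
\begin{align*}
U_\kappa(x,t)&:=\inf_{f\in\mathcal F}\Big\{\kappa\E(f)+\int\Big(u_0(y)+\kappa\frac{|x-y|^p}{t^{p-1}}\Big)|f(y)|^p\,dy\Big\},\\
\Lambda_\kappa(u_0)&:=\inf_{f\in\mathcal F}\Big\{\kappa\E(f)+\int u_0|f|^p\Big\}.
\end{align*}
The function $t\mapsto\inf u(t)$ is bounded and non-decreasing, and we set
$$
m(u_0):=\lim_{t\to\infty}\inf_{x\in\RR^N}u(x,t).
$$

\begin{theo}\label{th1}
There are positive constants $\kappa_1\le\kappa_2$ and $C$, depending only on $N$ and $q$, such that the following holds for every $u_0\in W^{1,\infty}$.

a) For all $x\in\RR^N$ and $t>0$,
\begin{equation}\label{HL}
U_{\kappa_1}(x,t)-Ct^{-a/2}\le u(x,t)\le U_{\kappa_2}(x,t)+Ct^{-a/2}.
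\end{equation}

b) We have $u(x,t)\ge m(u_0)-Ct^{-a/2}$ and
\begin{equation}\label{ground}
\Lambda_{\kappa_1}(u_0)\le m(u_0)\le\Lambda_{\kappa_2}(u_0).
\end{equation}

c) If $u_0\in\X$, then $M_\infty:=-m(u_0)\ge0$ and $\|u(t)-Z_{M_\infty}(t)\|_\infty\to0$ as $t\to\infty$, where
$$
Z_M(x,t):=-\big(M-(q-1)q^{-p}|x|^pt^{1-p}\big)^+.
$$
\end{theo}

To each $u_0\in\X$ we attach two numbers in $[0,\infty]$:
$$
\gamma(u_0):=\inf\{\mu>0:\ m(u_0/\mu)=0\},\qquad
Q(u_0):=\sup_{f\in\mathcal F}\frac{\big(\int u_0|f|^p\big)^-}{\E(f)}.
$$
The first is defined by the dynamics, while the second is explicit.

\begin{cor}\label{cor}
Let $u_0\in\X$. Then $M_\infty>0$ if and only if $\gamma(u_0)>1$, and
\begin{equation}\label{gQ}
\kappa_1\gamma(u_0)\le Q(u_0)\le\kappa_2\gamma(u_0).
\end{equation}
In particular, $M_\infty=0$ if $Q(u_0)\le\kappa_1$, and $M_\infty>0$ if $Q(u_0)>\kappa_2$.
\end{cor}

\begin{remark}
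Up to the values of the constants, this contains both conditions of \cite{BKL}. If $q>q_c$, the Sobolev inequality gives $Q(u_0)\le C\|u_0\|_{N/a}$, and this norm is bounded by a power of the first quantity in (\ref{two}). Next let $u_0\le0$ and $\Delta u_0\le D$. The mean of $u_0$ on the sphere of radius $r$ about a minimum point is at most $-\|u_0\|_\infty+Dr^2/2N$. A radial test function supported in $r^2\le\|u_0\|_\infty/D$ then gives $Q(u_0)\ge c\,(\|u_0\|_\infty D^{1-2/q})^{p/2}$. Gilding's result is contained in Lemma~\ref{gauge}~c) below.
\end{remark}

\begin{remark}
The criterion detects cancellations. If $q>q_c$ and $\varphi\in\mathcal C_c^\infty$, then $Q(\varphi\cos(kx_1))\to0$ as $k\to\infty$, however large $\varphi$ is. Indeed, the functions $|f|^p/\E(f)$ form a relatively compact subset of $L^1_{loc}$.

Estimate (\ref{ground}) also gives the size of $M_\infty$. For instance, let $q<q_c$, $u_0\in L^1$ and $\int u_0<0$. Morrey's inequality $\|f\|_\infty^p\le C\E(f)^{N/a}$ on $\mathcal F$, and dilations of $\chi$ used as test functions, show that $-m(\lambda u_0)$ is of exact order $\lambda^{a/(a-N)}$ as $\lambda\to0^+$.
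\end{remark}

\medskip
The closest earlier results concern solvability rather than asymptotics. Hansson, Maz'ya and Verbitsky \cite{HMV} characterized, by a trace inequality, the non-negative measures $\omega$ for which $-\Delta v=|\nabla v|^q+\omega$ is solvable. For the parabolic equation, Nguyen \cite{Ng} proved existence when the total variation of the initial datum is dominated by the Bessel capacity of indices $(s,p)$. A condition on $|u_0|$ cannot give the lower bounds in Theorem~\ref{th1}. We obtain them from an estimate for Fokker-Planck equations, Proposition~\ref{trace}.

\subsection{Integrable initial conditions}

For $R\ge2$ let $\Gamma(R)$ be equal to $1$ if $q>q_c$, to $(\ln R)^{N+1}$ if $q=q_c$, and to $R^{a-N}$ if $q<q_c$. We assume that
\begin{equation}\label{T}
u_0\in L^1\cap W^{1,\infty},\qquad\lim_{R\to\infty}\Gamma(R)\int_{|x|>R}|u_0|=0.
\end{equation}
The second condition is automatic for $q>q_c$.

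For $q<q_c$ let $W(x,t)=t^{-a/2}W(xt^{-1/2},1)$ be the very singular solution \cite{BL,BKoL,QW}. Its profile is positive and belongs to $L^1\cap W^{1,\infty}$, and $\int_{|x|>1}W(x,t)\,dx\to0$ as $t\to0$. We put
$$
P(t):=W(t)\ \mbox{ if }q<q_c,\qquad P(t):=M_\star(\ln t)^{-(N+1)}G(t)\ \mbox{ if }q=q_c,
$$
where $M_\star:=(N+1)^{N+1}\|\nabla G(1)\|_{q_c}^{-(N+2)}$.

\begin{theo}\label{th2}
Let $u_0\not\equiv0$ satisfy (\ref{T}) and $\gamma(u_0)<1$.

a) If $q>q_c$, then $I_\infty:=\lim_{t\to\infty}\int u(t)$ exists in $\RR$ and $\NN_t(u(t)-I_\infty G(t))\to0$.

b) If $q\le q_c$, then $\NN_t(u(t)-P(t))=o(\|P(t)\|_1)$ as $t\to\infty$.
\end{theo}

By Corollary~\ref{cor} and the next theorem, the condition $\gamma(u_0)<1$ is also necessary for these conclusions.

\begin{theo}\label{th3}
Let $u_0$ satisfy (\ref{T}) and $\gamma(u_0)=1$. Then $\|u(t)\|_\infty\le Ct^{-a/2}$, and:

a) if $q>q_c$, then $c\le t^{(a-N/r)/2}\|u(t)\|_r\le C$ for $t\ge1$ and $r\in[1,\infty]$;

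b) if $q=q_c$, then $\NN_t(u(t))=o(\|P(t)\|_1)$;

c) if $q<q_c$, then $\liminf_{t\to\infty}\|u(t)-W(t)\|_1/\|W(t)\|_1>0$.
\end{theo}

Consequently, the solution starting from $\lambda u_0$ is described by Theorem~\ref{th2} if $0<\lambda<\lambda^*$, and has a non-zero non-viscous profile if $\lambda>\lambda^*$, where
$$
\frac{\kappa_1}{Q(u_0)}\le\lambda^*:=\frac1{\gamma(u_0)}\le\frac{\kappa_2}{Q(u_0)}.
$$
Here $\lambda^*=\infty$ exactly when $u_0\ge0$. By Lemma~\ref{gauge}, $\lambda^*=0$ exactly when $q\le q_c$, $u_0\not\equiv0$ and $\int u_0\le0$. This parallels Simon's theorem \cite{Si} on weakly coupled Schr\"odinger operators in dimensions one and two.

Condition (\ref{T}) is weaker than the decay required in \cite{BKL,GL}, and it cannot be relaxed.

\begin{prop}\label{opt}
Let $q\le q_c$ and $0\le u_0\in L^1\cap W^{1,\infty}$. If $\|u(t)-P(t)\|_1=o(\|P(t)\|_1)$, then (\ref{T}) holds.
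\end{prop}

\begin{remark}
Two points are not settled here. The amplitude $\lambda^*$ is computed only up to the factor $\kappa_2/\kappa_1$. Also, Theorem~\ref{th3} does not identify a profile at $\lambda=\lambda^*$.
\end{remark}

\medskip
Section~3 collects preliminary estimates, and Theorem~\ref{th1} is proved in Section~4. Section~5 deals with $\gamma$ and constructs the subsolutions from which Theorem~\ref{th2} is deduced in Sections~6 and~7. The last two statements are proved in Section~8.

\section{Preliminary estimates}

We shall use the following known results. For fractional Sobolev spaces we refer to \cite{DPV}.

\begin{itemize}
\item[(K1)] \cite[Proposition 3.1]{BKL} $\|\nabla u(t)\|_\infty\le C(q)\|u_0\|_\infty^{1/q}t^{-1/q}$.
\item[(K2)] \cite[Theorem 2.3]{BKL} If $q>q_c$, $0\ge u_0\in L^1$, and the first quantity in (\ref{two}) is less than some $\eps(N,q)>0$, then $\|u(t)\|_1$ is bounded.
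\item[(K3)] \cite[Theorem 2.2]{BKL}, \cite[Theorem 1]{GL} If $q\le q_c$, $0\le u_0\le Ce^{-|x|}$ and $u_0\not\equiv0$, then $\|u(t)-P(t)\|_r=o(\|P(t)\|_r)$ for $r=1,\infty$.
\item[(K4)] \cite[Theorem 2.6]{BKL} Theorem~\ref{th1}~c) holds if $0\ge u_0\in L^1$, the case $M_\infty=0$ being trivial.
\item[(K5)] \cite[Theorem 4.1]{BKL} Let $g_t-\Delta g=F$ with $g(0)\in L^1$ and $F\in L^1(\RR^N\times(0,\infty))$. If $t\|F(t)\|_1+t^{1+N/2}\|F(t)\|_\infty\to0$, then $\NN_t(g(t)-I_\infty G(t))\to0$, where $I_\infty=\lim\int g(t)$.
\end{itemize}

Some computations are made on the regularized problem
\begin{equation}\label{reg}
u_t-\Delta u+H(\nabla u)=0,\quad u(0)=G(\eps)*u_0,\qquad H(\xi):=(|\xi|^2+\eps^2)^{q/2}.
\end{equation}
Its solution is smooth, with all derivatives bounded on finite time intervals. Since $0\le H(\xi)-|\xi|^q\le\eps^q$, it converges to $S(t)u_0$ as $\eps\to0$, uniformly on $\RR^N\times[0,T]$ for each $T$.

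The first lemma follows the method of Li and Yau \cite{LY}. Related estimates are in \cite[Proposition 3.2]{BKL} and, for $q\ge2$, in \cite{CS}.

\begin{lem}\label{har}
There is $C=C(N,q)$ such that, for $0<s<t$ and $x,y\in\RR^N$,
$$
u(x,t)\le u(y,s)+C|x-y|^p(t-s)^{1-p}+Cs^{-a/2}.
$$
\end{lem}

\proof It suffices to consider (\ref{reg}). The operator $\mathcal L:=\partial_t-\Delta+DH(\nabla u)\cdot\nabla$ annihilates $u_t$ and $\nabla u$, and $D^2H\ge q(q-1)H^{1-2/q}Id$. Hence $F:=u_t+H/2=\Delta u-H/2$ satisfies
$$
\mathcal LF=-\frac12\sum_kD^2H\,\nabla u_{x_k}\cdot\nabla u_{x_k}\le-cH^{1-2/q}(\Delta u)^2.
$$
Where $F>0$ we have $H\le2\Delta u$ and $F\le\Delta u$. Since $q<2$, it follows that $\mathcal LF\le-cF^{1+2/p}$ there. The maximum principle gives $F\le Ct^{-p/2}$. By Young's inequality, $u_t+v\cdot\nabla u\le C|v|^p+Ct^{-p/2}$ for all $v\in\RR^N$. We integrate this along the segment from $(y,s)$ to $(x,t)$. \qed

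With $\tau:=1+t$, $y:=x/\sqrt\tau$ and $\langle y\rangle:=(1+|y|^2)^{1/2}$, define
$$
v_1(x,t):=\tau^{-a/2}e^{-|y|^2/4},\qquad v_2(x,t):=\tau^{-a/2}e^{-\langle y\rangle}.
$$
Then $\sqrt\tau\,|\nabla v_2|\le v_2$ and
\begin{equation}\label{v12}
\tau(\partial_t-\Delta)v_1=\frac{N-a}2v_1,\qquad
\tau(\partial_t-\Delta)v_2\ge\Big(\frac{|y|^2}{2\langle y\rangle}-\frac a2-1\Big)v_2.
\end{equation}

\begin{lem}\label{lin}
Let $g$ be continuous on $\RR^N\times[0,T]$ and $\mathcal C^{2,1}$ for $t>0$, with $g$ and $\nabla g$ bounded. The following holds with $C=C(N,q,K)$.

a) If $|g_t-\Delta g|\le KT^{-1/2}|\nabla g|$ for $t\ge T/2$, then $\NN_T(g(T))\le C\|g(T/2)\|_1$. Here $g$ need only be defined for $t\ge T/2$.

b) If $g_t-\Delta g+K\tau^{-1/2}|\nabla g|\ge0$, $g\ge-K\tau^{-a/2}$, and $g(x,0)\ge0$ for $|x|\ge K$, then $g\ge-Cv_2$.
\end{lem}

\proof a) By scaling we take $T=1$, and $g$ solves a linear heat equation with a drift bounded by $K$. Duhamel's formula and the singular Gronwall lemma show that, over a time step of length $1/(2N+2)$, this equation maps $L^r$ boundedly into $W^{1,r'}$ whenever $0\le1/r-1/r'<1/N$. We apply this $N+1$ times.

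b) By (\ref{v12}), $-Cv_2$ satisfies the reverse differential inequality in $\{|y|>R\}$, for some $R\ge K$ and every $C>0$. For $C$ large it lies below $g$ in $\{|y|\le R\}$ and at $t=0$. The maximum principle concludes the proof. \qed

The argument for a) also shows that $\|u(t)\|_1\le C(t,\|\nabla u_0\|_\infty)\|u_0\|_1$, and that $I(t):=\int u(t)$ satisfies $I'=-\|\nabla u\|_q^q$ when $u_0\in L^1$. By uniform approximation, $S(t)$ maps $\X$ into itself.

We call a function $g$ \emph{tame} if $\|g(t)\|_\infty+\sqrt\tau\,\|\nabla g(t)\|_\infty\le C\tau^{-a/2}$ for $t\ge0$. For a solution of (\ref{eq}), the bound on the first term implies that on the second, by (K1) on $(t/2,t)$. Since $(a+1)(q-1)=1$, tame functions $g_1,g_2$ satisfy
\begin{equation}\label{drift}
\big||\nabla g_1|^q-|\nabla g_2|^q\big|\le K\tau^{-1/2}|\nabla(g_1-g_2)|.
\end{equation}

\section{Proof of Theorem \ref{th1}}

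In this section constants depend only on $N$ and $q$. We write
$$
\omega(f,\ell):=\sup_{|h|\le\ell}\|f(\cdot+h)-f\|_p.
$$

\begin{lem}\label{root}
Let $f\ge0$, $\|f\|_p=1$ and $g(t):=(G(t)*f^p)^{1/p}$. Then
$$
\|\nabla g(t)\|_p\le C_0t^{-1/2}\omega(f,\sqrt t),\qquad\int_0^\infty\|\nabla g(t)\|_p^p\,dt\le C\E(f).
$$
\end{lem}

\proof Fix $(x,t)$, write $g$ for $g(x,t)$, and let $\|\cdot\|_*$ be the norm of $L^p(G(h,t)\,dh)$. Thus $g=\|f(x-h)\|_*$. Since $\int\nabla G=0$,
$$
pg^{p-1}\nabla g=-\int\frac h{2t}\,G(h,t)\big(f(x-h)^p-g^p\big)\,dh.
$$
From $|f^p-g^p|\le p(f^{p-1}+g^{p-1})|f-g|$ and H\"older's inequality we get
$$
|\nabla g|\le t^{-1}\big\||h|(f(x-h)-g)\big\|_*.
$$
Moreover $|g-f(x)|\le\|f(x-h)-f(x)\|_*$. Integration in $x$ therefore yields
$$
\|\nabla g(t)\|_p^p\le Ct^{-p/2}\int G(h,t)\Big(1+\frac{|h|}{\sqrt t}\Big)^p\|f(\cdot-h)-f\|_p^p\,dh.
$$
The first claim follows from $\|f(\cdot-h)-f\|_p\le(1+|h|/\sqrt t)\,\omega(f,\sqrt t)$. The second follows from $\int_0^\infty t^{-p/2}G(h,t)(1+|h|/\sqrt t)^p\,dt=C|h|^{-N-a}$. \qed

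The next estimate is the heart of the proof. Informally, a drift cannot steer a diffusion to the density $f^p$ at an $L^p$ cost much smaller than $\E(f)$.

\begin{prop}\label{trace}
Let $b$ be a vector field on $\RR^N\times[0,T]$ which is bounded together with all its derivatives. For $x\in\RR^N$ and $0<\eps\le T$, let $\rho$ solve
$$
-\rho_t=\Delta\rho+{\rm div}(b\rho),\qquad\rho(T)=G(\cdot-x,\eps),
$$
and put $\mathcal B:=\int_0^T\!\int|b|^p\rho$. Then
$$
\E\big(\rho(0)^{1/p}\big)+T^{1-p}\int|x-y|^p\rho(y,0)\,dy\le C\big(\mathcal B+T^{-a/2}\big).
$$
\end{prop}

\proof Each $\rho(t)$ is a smooth positive probability density, rapidly decreasing together with its derivatives. Put
$$
f_t:=\rho(t)^{1/p},\qquad\beta(t):=\Big(\int|b|^p\rho(t)\Big)^{2/p},\qquad\delta(\ell):=\Big(\int_0^{\ell^2}\beta\Big)^{1/2},
$$
with $\beta=0$ for $t>T$.

\smallskip\noindent{\bf STEP 1.} We compare $\rho$ with a solution of the heat equation. This is an $L^p$ variant of the relative entropy estimate of \cite{BRS}. Fix $s\le T$. For $t\le s$ set
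$$
\sigma(t):=G(s-t)*\rho(s),\qquad n:=\rho+\sigma,\qquad\xi:=\frac{\rho-\sigma}n\in(-1,1).
$$
Both $n$ and $n\xi$ solve $-g_t=\Delta g+{\rm div}(b\rho)$. With $\Phi(\xi):=|\xi|^p$ we find
$$
-\partial_t(n\Phi)=\Delta(n\Phi)+{\rm div}\big[(\Phi+(1-\xi)\Phi')\rho b\big]
-\Phi''\big(n|\nabla\xi|^2+(1-\xi)\rho\,b\cdot\nabla\xi\big).
$$
By completing the square, the last term, with its sign, is at most
$$
\Phi''(1-\xi)^2\rho^2|b|^2/(4n)\le\Phi''|b|^2\rho.
$$
H\"older's inequality then shows that $D:=\int n|\xi|^p$ satisfies $-D'\le p(p-1)D^{1-2/p}\beta$. As $D(s)=0$, we get $D(t)^{2/p}\le2(p-1)\int_t^s\beta$. Now $|\rho^{1/p}-\sigma^{1/p}|\le|\rho-\sigma|(n/2)^{1/p-1}$, so
\begin{equation}\label{hell}
\|f_t-\sigma(t)^{1/p}\|_p\le C\delta(\sqrt s),\qquad0\le t\le s.
\end{equation}

\smallskip\noindent{\bf STEP 2.} The function
$$
\Omega(\ell):=\sup\big\{\omega(f_t,\ell):\ 0\le t\le\min\{\ell^2,T\}\big\}
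$$
is non-decreasing and bounded by $2$. Let $A\ge2$, $s=A^2\ell^2\le T$ and $t\le\ell^2$. By (\ref{hell}) and Lemma~\ref{root},
$$
\omega(f_t,\ell)\le2\|f_t-\sigma(t)^{1/p}\|_p+\ell\,\|\nabla\sigma(t)^{1/p}\|_p\le C\delta(A\ell)+\frac{2C_0}A\omega(f_s,A\ell).
$$
Hence, for every $\ell>0$,
$$
\Omega(\ell)\le C\delta(A\ell)+\frac{2C_0}A\Omega(A\ell)+2\cdot\mathbf 1_{\{A\ell>\sqrt T\}}.
$$
We take norms in $L^p((\ell_0,\infty),\ell^{-1-a}d\ell)$, where $\ell_0>0$. The norm of $\Omega$ is finite, and that of $\Omega(A\,\cdot)$ is at most $A^{a/p}$ times as large. Since $a<p$, we can fix $A$ so that $2C_0A^{a/p-1}\le1/2$ and absorb this term. Letting $\ell_0\to0$, we obtain
$$
\E(f_0)\le C\int_0^\infty\Omega(\ell)^p\frac{d\ell}{\ell^{1+a}}\le C\int_0^\infty\Big(\frac1s\int_0^s\beta\Big)^{p/2}ds+CT^{-a/2}.
$$
Because $p/2>1$, Hardy's inequality bounds the last integral by $C\int\beta^{p/2}=C\mathcal B$.

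\smallskip\noindent{\bf STEP 3.} Let $\varphi(y):=(|y-x|^2+T)^{p/2}$ and $Y(t):=(\int\varphi\rho(t))^{1/p}$. We have $|\nabla\varphi|\le p\varphi^{1/q}$ and $|\Delta\varphi|\le CT^{-1/2}\varphi^{1/q}$, whence $|Y'|\le\beta^{1/2}+CT^{-1/2}$. Since $Y(T)\le C\sqrt T$, it follows that $Y(0)^p\le C(T^{p-1}\mathcal B+T^{p/2})$. \qed

\noindent{\sc Proof of Theorem \ref{th1}, part a).} For the lower bound we use Evans' adjoint method \cite{Ev}; see also \cite{CG}. Let $u$ solve (\ref{reg}) and apply Proposition~\ref{trace} with $b=DH(\nabla u)$. Since $|b|^p\le q^pH$ and $b\cdot\nabla u-H\ge(q-1)H-q\eps^q$,
$$
\int u(T)\rho(T)-\int u(0)\rho(0)=\int_0^T\!\!\int(b\cdot\nabla u-H)\rho\ge(q-1)q^{-p}\mathcal B-q\eps^qT.
$$
We use $f=\rho(0)^{1/p}$ in the definition of $U_{\kappa_1}$, with $\kappa_1$ small, and get
$$
\int u(T)\rho(T)\ge U_{\kappa_1}(x,T)-CT^{-a/2}-q\eps^qT-\|u(0)-u_0\|_\infty.
$$
It remains to let $\eps\to0$.

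For the upper bound we test the equation with a heat extension, in the spirit of \cite{MV}. Let $f\in\mathcal F$. We may assume $f\ge0$, as $\E(|f|)\le\E(f)$. With $g$ as in Lemma~\ref{root}, the solution of (\ref{reg}) satisfies
$$
\frac d{dt}\int ug^p\le\int\big(2p\,g^{p-1}|\nabla u||\nabla g|-|\nabla u|^qg^p\big)\le C\|\nabla g\|_p^p.
$$
In the limit $\eps\to0$ we find $\int u(t/2)g(t/2)^p\le\int u_0f^p+C\E(f)$. Now integrate the inequality of Lemma~\ref{har}, with $s=t/2$, against the probability density $g(y,t/2)^p$. Since
$$
\int|x-y|^pg(y,t/2)^p\,dy\le C\int|x-y|^pf(y)^p\,dy+Ct^{p/2},
$$
the upper bound follows. \qed

\noindent{\sc Proof of Theorem \ref{th1}, parts b) and c).} Letting $t\to\infty$ in Lemma~\ref{har} gives the first assertion of b). Next, $U_\kappa\ge\Lambda_\kappa(u_0)$, and $U_\kappa(x,t)\to\Lambda_\kappa(u_0)$ as $t\to\infty$ because $\mathcal C_c^\infty$ is dense in $W^{a/p,p}$. So (\ref{HL}) implies (\ref{ground}).

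Let $u_0\in\X$. Then $u^+(t)\le G(t)*u_0^+\to0$ uniformly, and hence $m(u_0)\le0$. Given $\eps>0$, choose $t_0$ and a non-positive $\phi\in\mathcal C_c^\infty$ with $\|u(t_0)-\phi\|_\infty\le\eps$. Then $\|u(t_0+t)-S(t)\phi\|_\infty\le\eps$ and $|m(u_0)-m(\phi)|\le\eps$. We also have $|Z_M-Z_{M'}|\le|M-M'|$ and $\|Z_M(t_0+t)-Z_M(t)\|_\infty\to0$. By (K4), $\limsup\|u(t)-Z_{M_\infty}(t)\|_\infty\le2\eps$. \qed

\section{The critical amplitude}

The functional $m$ is non-decreasing, Lipschitz continuous for $\|\cdot\|_\infty$, and concave by (\ref{conc}). It is non-positive on $\X$. Hence
$$
\K:=\{\phi\in\X:\ m(\phi)=0\}
$$
is a closed convex set containing $0$, and $\gamma$ is its Minkowski functional. It follows that $\K=\{\gamma\le1\}$ and that $\gamma$ is subadditive and positively homogeneous. Moreover, $\phi\in\K$ if and only if $S(t)\phi\in\K$. The scaling invariance of (\ref{eq}) gives $\gamma(k^a\phi(k\,\cdot))=\gamma(\phi)$ for $k>0$.

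\medskip
\noindent{\sc Proof of Corollary \ref{cor}.} The first assertion is the identity $\K=\{\gamma\le1\}$. By (\ref{ground}), $Q(u_0)\le\kappa_1\mu$ implies $u_0/\mu\in\K$, and this in turn implies $Q(u_0)\le\kappa_2\mu$. \qed

To estimate $Q$ we need an inequality of Hardy type. Put
$$
[\psi]:=\|\psi\|_\infty+\sup_{R\ge0}\Gamma(2+R)\int_{|x|>R}|\psi|,
$$
and let $f_J$ denote the mean of $f$ over a cube $J$.

\begin{lem}\label{hardy}
We have $\int|\psi||f-f_B|^p\le C(N,q)[\psi]\,\E(f)$.
\end{lem}

\proof By symmetry we only integrate over $[0,\infty)^N$. For a dyadic cube $J$ of side $2^k$, $k\ge0$, put
$$
d(J)^p:=2^{-k(N+a)}\iint_{J\times J}|f(x)-f(y)|^p\,dx\,dy.
$$
Summing a geometric series for each pair $(x,y)$ gives $\sum_Jd(J)^p\le C\E(f)$. If $J'$ is a child of $J$, then $|f_{J'}-f_J|\le Cw_kd(J)$, where $w_k:=2^{k(a-N)/p}$. Let
$$
J_j:=[0,2^j)^N,\qquad A_0:=J_0,\qquad A_j:=J_j\setminus J_{j-1},\qquad\mu_j:=\int_{A_j}|\psi|,
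$$
and $\Gamma_j:=(\sum_{k\le j}w_k^q)^{p-1}$. The definition of $\Gamma$ shows that
\begin{equation}\label{muck}
\Gamma_j\sum_{i\ge j}\mu_i\le C[\psi].
\end{equation}
For $x\in A_j$, lying in the unit dyadic cube $J$, write
$$
f(x)-f_B=(f(x)-f_J)+(f_J-f_{J_j})+(f_{J_j}-f_{J_0})+(f_{J_0}-f_B).
$$
The first and last terms contribute at most $C(\|\psi\|_\infty+\|\psi\|_1)\E(f)$ to the integral. By H\"older's inequality along the ancestors of $J$, the second contributes at most
$$
C\sum_j\mu_j\Gamma_j\Big(d(J_j)^p+\sum_{J'\subset A_j}d(J')^p\Big)\le C[\psi]\E(f).
$$
The third contributes at most $C\sum_j\mu_j(\sum_{k\le j}w_kd(J_k))^p$. The discrete weighted Hardy inequality \cite{Be} bounds this sum by $C\sup_j(\Gamma_j\sum_{i\ge j}\mu_i)\sum_kd(J_k)^p$, and (\ref{muck}) applies. \qed

\begin{lem}\label{gauge}
Let $\phi,\psi\in L^1\cap W^{1,\infty}$.

a) If $\phi\ge2^p\|\phi^-\|_1$ on $B$, then $\gamma(\phi)\le C_1[\phi^-]$, with $C_1=C_1(N,q)$.

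b) If $q>q_c$, then $\gamma(\phi)\le C(N,q)\|\phi^-\|_{N/a}$.

c) Let $q\le q_c$ and $\phi\not\equiv0$. If $\gamma(\phi)<\infty$, then $\int\phi>0$. The converse holds when $[\phi]<\infty$.

d) If $\phi\not\equiv0$ and $[\phi]+[\psi]<\infty$, then $\limsup_{\eta\to0^+}\gamma(\phi-\eta\psi)\le\gamma(\phi)$.
\end{lem}

\proof By (\ref{gQ}) we may replace $\gamma$ by $Q$ in a)--c).

a) Lemma~\ref{hardy} gives $\int\phi^-|f|^p\le2^p\|\phi^-\|_1|f_B|^p+C[\phi^-]\E(f)$. The first term on the right is at most $\int\phi^+|f|^p$.

b) This follows from the Sobolev inequality $\|f\|_{Np/(N-a)}^p\le C\E(f)$.

c) Since $a\ge N$, the energies $\E(\chi(\cdot/R))=R^{N-a}\E(\chi)$ stay bounded as $R\to\infty$. The corresponding difference quotients tend to $0$ pointwise, hence weakly in $L^p(\RR^{2N})$. Mazur's lemma provides $f_n\in\mathcal C_c^\infty$ with $0\le f_n\le1$, $f_n\to1$ and $\E(f_n)\to0$. If $Q(\phi)<\infty$, testing with $f_n+\eta g$ yields
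$$
\int\phi|1+\eta g|^p\ge-Q(\phi)|\eta|^p\E(g),\qquad g\in\mathcal C_c^\infty,\ \eta\in\RR.
$$
Thus $\int\phi\ge0$. In case of equality, the term of first order in $\eta$ vanishes for every $g$, so $\phi\equiv0$. The converse follows from Lemma~\ref{hardy} and
$$
\big||f|^p-|f_B|^p\big|\le\eps|f_B|^p+C_\eps|f-f_B|^p,\qquad\eps:=\|\phi\|_1^{-1}\int\phi.
$$

d) If $\gamma(\phi)<\infty$, then $\gamma(\phi-\eta_0\psi)<\infty$ for some $\eta_0>0$, by b) or c). The claim follows from the convexity of $\gamma$. \qed

Let $q\le q_c$. If $\phi\in\K\cap L^1$, then $\int S(t)\phi\ge0$ for all $t$, by c). Together with (K3) and the comparison principle, this gives
\begin{equation}\label{neg}
\|(S(t)\phi)^-\|_1\le(1+o(1))\|P(t)\|_1\quad\mbox{if }\phi\in\K\cap L^1\mbox{ and }\phi\le Ce^{-|x|}.
\end{equation}
We can now control the influence of the tail of the initial datum.

\begin{lem}\label{tail}
Let $u_0\in\K$ satisfy (\ref{T}). Then $u$ is tame, and
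\begin{equation}\label{excess}
\|(u(t)-P(t))^+\|_1=o(\|P(t)\|_1)\quad\mbox{if }q\le q_c.
\end{equation}
For each $\eps\in(0,1)$ there is a tame subsolution $z$ of (\ref{eq}), with $z(t)\in L^1$, such that
$$
u\ge z-C_\eps v_2,\qquad\gamma(z(t))\le\eps,\qquad z(x,0)=-2|u_0(x)|\ \mbox{ for large }|x|.
$$
If $q>q_c$, then $z\le0$ and $\sup_{t\ge1}\NN_t(z(t))<\infty$. If $q\le q_c$, then $z(t)\le\eps S(t)\chi$ and $\|z^-(t)\|_1\le(\eps+o(1))\|P(t)\|_1$.
\end{lem}

\proof Put $\psi_R:=(1-\chi(\cdot/R))|u_0|$. As $R\to\infty$, (\ref{T}) gives $[\psi_R]\to0$, while $\|\nabla\psi_R\|_\infty$ stays bounded. Let
$$
z_0:=-2\psi_R/\eps\ \mbox{ if }q>q_c,\qquad z_0:=\chi-2\psi_R/\eps\ \mbox{ if }q\le q_c.
$$
For large $R$ we have $z_0\in\K$ by Lemma~\ref{gauge} b) or a), and (K2) applies to $z_0$ if $q>q_c$. The function $z(t):=\eps S(t)z_0$ is a subsolution, and $\gamma(z(t))\le\eps$.

Both $u$ and $z$ are bounded below by $-Ct^{-a/2}$, by Theorem~\ref{th1}~b). Since $z\le0$ or $z\le\eps S(t)\chi$, it follows, using (K3) in the second case, that $z$ is tame. The bound on $\NN_t(z)$ comes from (K2) and Lemma~\ref{lin}~a), and the bound on $\|z^-\|_1$ from (\ref{neg}).

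If $q>q_c$, then $u\le Ct^{-N/2}$, so $u$ is tame. If $q\le q_c$, then (\ref{conc}) gives
$$
(1-\eps)u(t)\le S(t)\big(|u_0|-\psi_R+\chi\big)+z^-(t),
$$
and (K3) applies to the first term on the right. So $u$ is tame, and
$$
\limsup_{t\to\infty}\|(u-P)^+\|_1/\|P\|_1\le2\eps/(1-\eps).
$$
As $\eps$ is arbitrary, (\ref{excess}) holds. Finally, (\ref{drift}) allows us to apply Lemma~\ref{lin}~b) to $u-z$, with $K$ independent of $T$. \qed

Suppose now that $u_0$ satisfies the assumptions of Theorem~\ref{th2}. By Lemma~\ref{gauge}~d) we may write
\begin{equation}\label{split}
u_0=\theta_0w_0+\eta_0v_1(0),\qquad w_0\in\K,\quad0<\theta_0<1,\quad\eta_0>0.
\end{equation}
The function $w_0$ satisfies (\ref{T}), and we put $w(t):=S(t)w_0$. The idea of the next lemma is to let the weight of $w$ in a subsolution decrease slowly to zero.

\begin{lem}\label{fade}
Let $q\ne q_c$. There are $\eps_1,\eta_1>0$ with the following property. Let $0<\eps\le\eps_1$ and $0<\eta\le\eta_1$, let $z$ be given by Lemma~\ref{tail} applied to $w_0$, and put $\Psi:={\rm sign}(a-N)\,v_1-\eps v_2$. Then
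$$
u(t)\ge\theta_0z(t)+\eta\Psi(t)\quad\mbox{for all sufficiently large }t.
$$
\end{lem}

\proof By (\ref{v12}), $\tau(\partial_t-\Delta)v_2\ge v_2-Cv_1$. Using also $(a+1)q=a+2$, we find for small $\eps$ that
$$
\tau(\partial_t-\Delta)\Psi\le-c(v_1+\eps v_2),\qquad\tau|\nabla\Psi|^q\le C(v_1+\eps v_2),
$$
with $c,C$ depending only on $N$ and $q$. For $\delta>0$ let $\theta(t):=\theta_0-\delta\ln\tau$, and let $t_\delta$ be the zero of $\theta$. On $[0,t_\delta]$ define
$$
\underline u:=\theta w+(\theta_0-\theta)z+\eta\Psi.
$$
We use the convexity of $|\cdot|^q$ with the weights $\theta$, $\theta_0-\theta$, $1-\theta_0$, and the bound $z-w\le C_\eps v_2$. This gives
$$
\tau\big(\underline u_t-\Delta\underline u+|\nabla\underline u|^q\big)\le\delta C_\eps v_2-\big(c\eta-C(1-\theta_0)^{1-q}\eta^q\big)(v_1+\eps v_2).
$$
Choose $\eta_1\le\eta_0$ so that $c\eta-C(1-\theta_0)^{1-q}\eta^q\ge c\eta/2$ for $\eta\le\eta_1$. Then $\underline u$ is a subsolution for all small $\delta$, and $\underline u(0)\le u_0$ by (\ref{split}). Hence $u(t_\delta)\ge\underline u(t_\delta)$. Every sufficiently large time equals $t_\delta$ for such a $\delta$. \qed

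\section{Diffusion-dominated and critical cases}

\noindent{\sc Proof of Theorem \ref{th2}, part a).} Apply Lemma~\ref{fade} with $\eps=\eps_1$. The function $\phi:=\theta_0z(t)+\eta\Psi(t)$ is non-positive. Since $\NN_t(z(t))$ is bounded and $a<N$, for $t$ large we have
$$
\|\phi\|_1\le C\eta t^{(N-a)/2},\qquad\|\nabla\phi\|_\infty\le C\eta t^{-(a+1)/2},
$$
with $C$ independent of $\eta$. Now $(a+1)((N+1)q-N-2)=N-a$. So the first quantity in (\ref{two}), computed for $\phi$, is at most $C\eta^{(N+1)(q-1)}$.

For small $\eta$, (K2) and the comparison principle show that $\|u^-(t)\|_1$ is bounded. Also $\|u^+(t)\|_1\le\|u_0\|_1$. As $u$ is tame, Lemma~\ref{lin}~a) gives $\NN_t(u(t))\le C$ for $t\ge1$. Thus $F:=-|\nabla u|^q$ satisfies
$$
t\|F(t)\|_1+t^{1+N/2}\|F(t)\|_\infty\le Ct^{-((N+1)q-N-2)/2},
$$
and (K5) applies. \qed

The next lemma will also be used when $\gamma(u_0)=1$. We write $L(t):=(\ln t)^{-(N+1)}$.

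\begin{lem}\label{crit}
Let $q=q_c$, and let $u_0\in\K$ satisfy (\ref{T}). Then
$$
\NN_t(u(t)-I(t)G(t))=o(L(t)).
$$
\end{lem}

\proof From (\ref{excess}) and $I\ge0$ we get $\|u(t)\|_1\le CL(t)$ for large $t$. Lemma~\ref{lin}~a) gives $\NN_t(u(t))\le CL(t)$, so $F:=-|\nabla u|^q$ satisfies
\begin{equation}\label{F}
t\|F(t)\|_1+t^{1+N/2}\|F(t)\|_\infty\le CL(t)/\ln t.
\end{equation}
Let $s:=t(\ln t)^{-2(N+2)}$. Then $L(s)\sim L(t)$ and $\int_s^t\|F\|_1=o(L(t))$. By Duhamel's formula,
\begin{align*}
\|u(t)-I(t)G(t)\|_1&\le\|G(t-s)*u(s)-I(s)G(t)\|_1+o(L(t))\\
&\le\int|u(x,s)|\min\Big\{2,\,C\frac{|x|+\sqrt s}{\sqrt t}\Big\}dx+o(L(t)).
\end{align*}
Lemma~\ref{tail} and the bound $P(s)\le Cv_2(s)$ give $|u(s)|\le C_\eps v_2(s)+h$, where $\|h\|_1\le(\eps M_\star+o(1))L(t)$. The last integral is therefore at most $2\|h\|_1+C_\eps\sqrt{s/t}$, and $\sqrt{s/t}=o(L(t))$. As $\eps$ is arbitrary, $\|u(t)-I(t)G(t)\|_1=o(L(t))$. Duhamel's formula on $(t/2,t)$ and (\ref{F}) then give the same estimate in the norm $\NN_t$. \qed

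\noindent{\sc Proof of Theorem \ref{th2}, part b), for $q=q_c$.} By (\ref{split}) and (\ref{conc}),
$$
u(t)\ge\theta_0w(t)+(1-\theta_0)S(t)\frac{\eta_0v_1(0)}{1-\theta_0}.
$$
Since $\int w(t)\ge0$, (K3) yields $I(t)\ge cL(t)$ for large $t$. Lemma~\ref{crit} then leads to the mass equation found in \cite{GL} for non-negative data:
$$
I'=-\|\nabla u\|_q^q=-(1+o(1))\|\nabla G(1)\|_q^q\,I^q/t.
$$
Integrating it, with $q-1=1/(N+1)$, gives $I(t)\sim M_\star L(t)$. We conclude by Lemma~\ref{crit}. \qed

\section{Convergence towards the very singular solution}

\noindent{\sc Proof of Theorem \ref{th2}, part b), for $q<q_c$.} Apply Lemma~\ref{fade} with $\eta=\eta_1$. For each small $\eps$ there is $t_1>0$ such that
$$
u(t_1)\ge\frac\eta2v_1(t_1)+g,\qquad g:=\theta_0z(t_1)+\eta\Big(\frac12v_1-\eps v_2\Big)(t_1).
$$
By subadditivity and scaling,
$$
\gamma(g)\le\mu:=\eps+\eta\,\gamma\big(v_1(0)/2-\eps v_2(0)\big).
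$$
Since $\gamma(v_1(0))=0$, Lemma~\ref{gauge}~d) shows that $\mu\to0$ as $\eps\to0$. For $\mu<1$, (\ref{conc}) gives
$$
u(t_1+t)\ge(1-\mu)S(t)\frac{\eta v_1(t_1)}{2(1-\mu)}+\mu S(t)\frac g\mu.
$$
The first term is described by (K3). Estimate (\ref{neg}) applies to the second, because $g/\mu\in\K\cap L^1$ and $z(t_1)\le G(t_1)*\chi$. By self-similarity, $\|W(t_1+t)-W(t)\|_1=o(\|W(t)\|_1)$. Therefore
$$
\limsup_{t\to\infty}\|(W(t)-u(t))^+\|_1/\|W(t)\|_1\le2\mu.
$$
Letting $\eps\to0$ and recalling (\ref{excess}), we obtain $\|u(t)-W(t)\|_1=o(\|W(t)\|_1)$. The pair $u,W$ satisfies (\ref{drift}) for $t\ge1$, so Lemma~\ref{lin}~a), applied to $u-W$, completes the proof. \qed

\section{Proofs of Theorem \ref{th3} and Proposition \ref{opt}}

\noindent{\sc Proof of Theorem \ref{th3}, part a).} For every $q$, the solution $u$ is tame by Lemma~\ref{tail}. If $q>q_c$, the same lemma gives $\|u(t)\|_1\le Ct^{(N-a)/2}$ for $t\ge1$, and the upper bounds follow.

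For $\lambda>1$ we have $S(t)(\lambda u_0)\notin\K$, so $\|S(t)(\lambda u_0)\|_{N/a}\ge c(N,q)$ by Lemma~\ref{gauge}~b). As $\lambda\to1$ with $t$ fixed, these functions converge uniformly to $u(t)$ and stay bounded in $L^1$. Hence $\|u(t)\|_{N/a}\ge c$. The other lower bounds follow by interpolation with the upper bounds. \qed

Parts b) and c) rely on a stability property of the profile $P$.

\begin{lem}\label{stab}
Let $q\le q_c$, and let $u_0\in\K$ satisfy (\ref{T}). Suppose that there are $t_n\to\infty$ and $c_n\ge c_0>0$ such that $\|u(t_n)-c_nP(t_n)\|_r=o(\|P(t_n)\|_r)$ for $r=1,\infty$. Then $\gamma(u_0)<1$.
\end{lem}

\proof Take $z$ from Lemma~\ref{tail} with $\eps=\min\{c_0,1\}/2$. For $\lambda\in[1,2]$ and $\tau_n=1+t_n$ put
$$
g_n^\lambda(y):=\tau_n^{a/2}\big(S(t_n)(\lambda u_0)-z(t_n)\big)(\sqrt{\tau_n}\,y),\qquad P_n(y):=\tau_n^{a/2}P(\sqrt{\tau_n}\,y,t_n).
$$
The numbers $\pi_n:=\|P_n\|_1$ are bounded, $P_n\le C\pi_n$, and $P_n\ge c\pi_n$ on $B$. From $z\le\eps S(t)\chi$ and (K3) we get
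$$
g_n^1\ge\frac{c_0}2P_n+e_n,\qquad\|e_n\|_1+\|e_n\|_\infty=o(\pi_n).
$$
Also $(g_n^1)^-\le Ce^{-|y|}$ by Lemma~\ref{tail}, so that $[(g_n^1)^-]\to0$. We can thus fix $n$ such that, for $\lambda=1$,
\begin{equation}\label{open}
\inf_Bg_n^\lambda>2^p\|(g_n^\lambda)^-\|_1,\qquad C_1[(g_n^\lambda)^-]<1/2.
\end{equation}

Lemma~\ref{lin}~b) applies to $S(t)(\lambda u_0)-z(t)$ on $[0,t_n]$, with $K$ depending on $n$ but not on $\lambda\in[1,2]$. It gives $(g_n^\lambda)^-\le C(n)e^{-|y|}$. Since $g_n^\lambda\to g_n^1$ uniformly as $\lambda\to1$, (\ref{open}) still holds for some $\lambda>1$. By Lemma~\ref{gauge}~a) and scaling,
$$
\gamma\big(S(t_n)(\lambda u_0)\big)\le\gamma(g_n^\lambda)+\gamma(z(t_n))\le1.
$$
Hence $\lambda u_0\in\K$ and $\gamma(u_0)\le1/\lambda$. \qed

\noindent{\sc Proof of Theorem \ref{th3}, parts b) and c).} Let $q=q_c$. If $\limsup I(t)/L(t)>0$, Lemmas~\ref{crit} and~\ref{stab} give $\gamma(u_0)<1$, a contradiction. So $0\le I=o(L)$, and b) follows from Lemma~\ref{crit}.

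Let $q<q_c$, and suppose that $\|u-W\|_1/\|W\|_1\to0$ along a sequence $s_n\to\infty$. By Lemma~\ref{lin}~a), the hypothesis of Lemma~\ref{stab} holds with $t_n=2s_n$ and $c_n=1$. This is again a contradiction. \qed

\noindent{\sc Proof of Proposition \ref{opt}.} For $0\le\psi\in L^1\cap W^{1,\infty}$, H\"older's inequality gives $|\nabla G(t)*\psi|^q\le k(t)\,G(t)*\psi$, where
$$
k(t):=Ct^{-q/2}\min\{\|\psi\|_\infty,t^{-N/2}\|\psi\|_1\}^{q-1}.
$$
Hence $\exp(-\int_0^tk)\,G(t)*\psi$ is a subsolution of (\ref{eq}). Moreover, for $R\ge2$,
$$
\int_0^{R^2}k\le C\|\psi\|_\infty^{q-1}+C\big(\Gamma(R)\|\psi\|_1\big)^{q-1}.
$$

If (\ref{T}) fails, there are $\delta>0$, $R_n\to\infty$ and Lipschitz functions $0\le\psi_n\le u_0$, vanishing for $|x|\le R_n$, such that $\Gamma(R_n)\|\psi_n\|_1=\delta$. Then $u(t)\ge c\,G(t)*\psi_n$ for $t\le R_n^2$. At least half of the mass of $G(t)*\psi_n$ lies in $\{|x|>R_n\}$. Therefore
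$$
\Gamma(R_n)\int_{|x|>R_n}u(x,\mu R_n^2)\,dx\ge c\delta/2,\qquad0<\mu<1,
$$
with $c$ independent of $n$ and $\mu$. By hypothesis, the left-hand side converges as $n\to\infty$ to $\int_{|x|>1}W(x,\mu)\,dx$ if $q<q_c$, and to $2^{-(N+1)}M_\star\int_{|x|>1}G(x,\mu)\,dx$ if $q=q_c$. Both limits tend to $0$ with $\mu$, a contradiction. \qed

\end{document}
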